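# Lusztig's nilpotent pieces: a general partition theorem and the failure of smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue proved that Lusztig's nilpotent pieces partition the nilpotent cone of $\mathfrak{so}_{2n+1}^*$, and Premet completed the case-by-case proof for all types. We prove a stronger partition theorem, for a larger class of modules, without case analysis. We then disprove Lusztig's conjecture that the pieces are smooth, in each of its three settings $\mathfrak g^*$, $\mathfrak g$ and $G$. For the classical groups and the adjoint exceptional groups, apart from $E_8$ in characteristic 2, we determine all singular pieces of $\mathfrak g^*$: a piece is smooth if and only if it is a single orbit.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p\ge0$, with Lie algebra $\mathfrak g$. Subvarieties and stabilizers $G_v$ carry their reduced structure. We write $\mathfrak g_v=\{X\in\mathfrak g:Xv=0\}$.

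A rational cocharacter $\delta$ grades every $G$-module, $E=\bigoplus E_i^\delta$. It defines a parabolic subgroup $P_\delta$, a Levi subgroup $L_\delta$ and an opposite unipotent radical $U_\delta^-$. Their Lie algebras are $\mathfrak g^\delta_{\ge0}$, $\mathfrak g^\delta_0$ and $\mathfrak g^\delta_{<0}$. Let $Y$ be the space of rational cocharacters of a maximal torus.

**Definition.** A finite-dimensional $G$-module $E$ is a *root module* if its nonzero weights have multiplicity one and form a reduced root system $\Phi'$, obtained by multiplying each root of $G$ by a positive factor.

Examples are $\mathfrak g$, $\mathfrak g^*$, every module with the same composition factors as $\mathfrak g$, and Kato's exotic $Sp_{2n}$-module $k^{2n}\oplus\Lambda^2k^{2n}$ [Ka].

Let $G'$ be a complex reductive group with root system $\Phi'$ and rational cocharacter space $Y$. Let $\mathfrak D$ be the set of $G$-conjugates of those elements of $Y$ that are neutral elements of $\mathfrak{sl}_2$-triples in $\mathfrak g'$. The zero triple is allowed. For $\delta\in\mathfrak D$ put
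$$\Omega_\delta=\{v\in E_2^\delta:G_v\subset P_\delta\},\qquad \sigma_\delta=\Omega_\delta+E^\delta_{\ge3},\qquad S_\delta=G\sigma_\delta .$$
Write $\delta\sim\delta'$ if they are conjugate under $P_\delta$. For $E=\mathfrak g$ or $\mathfrak g^*$, the sets $S_\delta$ are Lusztig's *nilpotent pieces* [L3, L4]. We label them by the corresponding complex nilpotent orbits.

### Known results

**The partition problem.** Lusztig conjectured that the natural map
$$\Psi_E:\bigsqcup_{\delta\in\mathfrak D/\sim}\sigma_\delta\longrightarrow\mathcal N(E)$$
to the nullcone is bijective for $E=\mathfrak g$ and $E=\mathfrak g^*$.

- For classical $\mathfrak g$ this is due to Lusztig and Xue [L3, Appendix].
- For $\mathfrak g^*$ it is due to Lusztig [L4] in types $A,C,D$, and it is the main theorem of Xue [X1] in type $B$.
- Clarke and Premet [CP] proved uniformly the version in which $\Omega_\delta$ is replaced by its subset of semistable vectors.
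- Voggesberger [Vo] treated $\mathfrak g$ in types $G_2,F_4,E_6$ by computer.
- Premet [Pr] completed the proof in all types, relying on the Liebeck–Seitz classification [LS].

**The smoothness problem.** Lusztig also conjectured that every unipotent or nilpotent piece is smooth and fibres over $G/P_\delta$; see [L1] and [CP, §1.4]. Clarke and Premet record smoothness as an open problem in bad characteristic, and observe that the fibration can fail for $PGL_2$. I know of no later solution. Smoothness is asserted for orthogonal groups in [L2] and [X2], and for $\mathfrak{so}_{2n+1}^*$ in [X1].

### New results

**Theorem 1.** *Let $E$ be any root module, in any characteristic. For $\delta\in\mathfrak D$ and $v\in E_2^\delta$, the following are equivalent:*

*(a) $G_v\subset P_\delta$;*

*(b) $G_v\cap U_\delta^-$ is finite;*

*(c) $\delta$ is optimal for $v$, in the sense of §2.*

*The map $\Psi_E$ is well defined and bijective, and the sets $S_\delta$ are the Hesselink strata of $E$.*

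This contains the main theorems of [X1] and [Pr]. The extension to all root modules and the sufficiency of the weaker condition (b) are new. The proof uses no classification of orbits.

Let $\lambda$ be the partition of $N$ labelling a piece for $SO_N$ or $Sp_N$. Call a part $m\ge2$ of $\lambda$ **critical** if

- each of $m-1$, $m$, $m+1$ has even multiplicity in $\lambda$ (possibly zero for $m\pm1$), and
- the number of parts larger than $m$ is congruent to $N+1$ modulo 2.

**Theorem 2.** *Let $G$ be $GL_N$, $SO_N$, $Sp_N$ or an adjoint exceptional group, with $(G,p)\ne(E_8,2)$. A piece of $\mathfrak g^*$ is smooth if and only if it is a single orbit. The singular pieces are exactly the following.*

| $G$ | $p$ | singular pieces |
|---|---|---|
| $SO_N$, $Sp_N$ | 2 | those whose partition has a critical part |
| $F_4$ | 2 | $A_2$, $B_3$ |
| $E_7$ | 2 | $A_3+A_2$, $A_6$ |
| $E_8$ | 3 | $A_7$ |

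Classical examples are $(3,3,1)$ for $SO_7$, $(4,2,2)$ for $Sp_8$, and $(5,3,3,1)$ for $SO_{12}$.

**Theorem 3.** *Let $p=2$ and $G=SO_{2r}$. The nilpotent piece of $\mathfrak g$ labelled by $\lambda$ is singular if and only if $\lambda$ has a critical part. If $\lambda$ has an odd critical part, the unipotent piece labelled by $\lambda$ is also singular. This applies to $\lambda=(2r-7,3,3,1)$ for every $r\ge6$.*

Thus the smoothness conjecture is false for $\mathfrak g^*$, $\mathfrak g$ and $G$, and the assertions of smoothness cited above need correction. The bijectivity theorems and point counts in those papers are unaffected.

For $E_8$ in characteristic 2 we exhibit singular pieces but do not classify them. The classification in Theorem 2 is claimed only for the isogeny types listed.

## 2. Optimal cocharacters

Fix a Weyl-invariant rational inner product on $Y$. It gives a conjugation-invariant norm on the rational cocharacters of $G$.

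Let $E$ be any finite-dimensional $G$-module. For $v\in\mathcal N(E)$, let $\Lambda(v)$ be the set of rational cocharacters $\mu$ of least norm such that $v\in E^\mu_{\ge2}$. These are called *optimal* for $v$. In particular $\Lambda(0)=\{0\}$. Put $\Sigma_\mu=\{v:\mu\in\Lambda(v)\}$, and call $\mu$ *relevant* if $\Sigma_\mu\neq\emptyset$.

We use the following results of Kempf, Rousseau, Hesselink, Kirwan and Ness; see [CP, He, Ts]. The first three hold in every characteristic.

**(K1)** The parabolic $P(v)=P_\mu$ is independent of $\mu\in\Lambda(v)$ and contains the stabilizer of $kv$. The set $\Lambda(v)$ is a single $P(v)$-orbit. Every maximal torus of $P(v)$ has exactly one rational cocharacter in $\Lambda(v)$.

**(K2)** For $0\ne\mu\in Y$, let $L_\mu^\perp$ be the reductive group generated by the derived group of $L_\mu$ and the subtorus orthogonal to $\mu$. A vector of $E^\mu_{\ge2}$ lies in $\Sigma_\mu$ if and only if its component in $E_2^\mu$ is $L_\mu^\perp$-semistable.

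**(K3)** The nonempty sets $G\Sigma_\mu$, called Hesselink strata, form a finite partition of $\mathcal N(E)$ into locally closed subvarieties. The map $G\times^{P_\mu}\Sigma_\mu\to G\Sigma_\mu$ is bijective. Hence $\dim G\Sigma_\mu=\dim G/P_\mu+\dim E^\mu_{\ge2}$.

**(K4)** For the adjoint module over $\mathbb C$, the relevant cocharacters are exactly the neutral elements of $\mathfrak{sl}_2$-triples.

Clarke and Premet compare strata in different characteristics using integral forms and a theorem of Seshadri. We use instead the recursion behind Popov's algorithm [Po], which needs no integral form.

**Lemma 4.** *The set of relevant elements of $Y$ depends only on the inner product, the rays spanned by the roots, and the multiset of nonzero weights of $E$. In particular it does not depend on $k$.*

*Proof.* We first show, by induction on the rank, that the inner product, the root rays and the multiset of all weights determine whether $E$ has a semistable vector.

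There is no such vector exactly when some stratum has dimension $\dim E$. By (K3), this means that either $E=0$, or some relevant $\mu\ne0$ satisfies
$$\dim G/P_\mu+\dim E^\mu_{\ge2}=\dim E.$$
This equation depends only on the stated data. By (K2), $\mu$ is relevant exactly when the $L^\perp_\mu$-module $E_2^\mu$ has a semistable vector. The group $L_\mu^\perp$ has smaller rank, so induction applies. In rank zero there is no $\mu\neq0$ to consider.

The lemma now follows from (K2), because $E_2^\mu$ involves only nonzero weights of $E$. ∎

By Lemma 4 and (K4), **the relevant cocharacters of a root module are exactly the elements of $\mathfrak D$.**

**Lemma 5.** *Let $H$ be a torus fixing $v\in\mathcal N(E)$, and let $M=Z_G(H)$. A cocharacter that is optimal for $v$ in $M$ is optimal for $v$ in $G$.*

*Proof.* By (K1), $H$ lies in a maximal torus of $P(v)$. So some element of $\Lambda(v)$ is a rational cocharacter of $M$, and the two minimal norms agree. ∎

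## 3. Proof of Theorem 1

By (K1), (c) implies (a). Clearly (a) implies (b). Assume (b).

The image of $\delta$ stabilizes $kv$, so it lies in $P(v)$. As in [Pr, §2.2], we can therefore choose $\mu\in\Lambda(v)$ in a common maximal torus with $\delta$. After conjugating, $\delta,\mu\in Y$. They define bigradings $E_{i,j}$ and $\mathfrak g'_{i,j}$, where $i$ is the $\delta$-degree and $j$ is the $\mu$-degree.

**Step 1: passing to characteristic zero.** Let $v_0$ be the component of $v$ in $E_{2,2}$. By (K2), $\mu$ is optimal for $v_0$.

Put $\nu=\delta-\mu$. Then $v_0$ lies in $E_0^\nu$, which is a root module for $L_\nu$ with associated complex Lie algebra $(\mathfrak g')^\nu_0$. The cocharacter $\mu$ is still optimal for $v_0$ in the subgroup $L_\nu$.

By Lemma 4 and (K4) applied to $L_\nu$, there is an $\mathfrak{sl}_2$-triple $(e,\mu,f)$ in $(\mathfrak g')_0^\nu$. Since $\delta$ and $\mu$ induce the same grading on this subalgebra, $e\in\mathfrak g'_{2,2}$.

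**Step 2: a dimension count.** Let $R=U_\delta^-\cap P_\mu$. The roots of $G$ and $G'$ span the same rays, so
$$\dim R=\dim\mathfrak g'_{i<0,\,j\ge0}.$$
We have $U_\delta^-v\subset v+E^\delta_{<2}$ and $P_\mu v\subset E^\mu_{\ge2}$. Therefore
$$Rv\subset v+E_{i<2,\,j\ge2}.$$
Since $E$ and $\mathfrak g'$ have the same nonzero weights,
$$\dim R_v\ \ge\ \dim\mathfrak g'_{i<0,\,j\ge0}-\dim\mathfrak g'_{i<2,\,j\ge2}.$$

By $\mathfrak{sl}_2$-theory for $(e,\mu,f)$, the map $\operatorname{ad}e:\mathfrak g'_{i,j}\to\mathfrak g'_{i+2,j+2}$ is surjective for $j\ge0$ and injective for $j<0$. So the last inequality reads
$$\dim R_v\ \ge\ \dim\big(\mathfrak g'_e\cap(\mathfrak g')^\delta_{<0}\big).$$
By (b), the left side is zero.

**Step 3: conclusion.** It follows that $\operatorname{ad}e$ is injective on $(\mathfrak g')^\delta_{-2}$. By duality, $[(\mathfrak g')^\delta_0,e]=(\mathfrak g')^\delta_2$. Thus $e$ lies in the open orbit of $Z_{G'}(\delta)$ on $(\mathfrak g')_2^\delta$.

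Since $\delta\in\mathfrak D$, every element of this orbit belongs to an $\mathfrak{sl}_2$-triple with neutral element $\delta$. So $\delta$ and $\mu$ are both neutral elements for $e$, and they are conjugate under $G'$. Hence $\|\delta\|=\|\mu\|$. As $v\in E_2^\delta$, this proves (c).

By the equivalence of (a) and (c), together with (K2), we have $\sigma_\delta=\Sigma_\delta$ for all $\delta\in\mathfrak D$. For each $v\in\mathcal N(E)$, the set $\Lambda(v)$ lies in $\mathfrak D$, and by (K1) it is one equivalence class. So $\Psi_E$ is well defined and bijective, and the $S_\delta$ are the strata. ∎

## 4. A criterion for singularity

From now on $E=\mathfrak g^*$, unless stated otherwise. By Theorem 1 and (K2), $\sigma_\delta$ is open and dense in $(\mathfrak g^*)^\delta_{\ge2}$.

We use the following standard fact [Iv].

**(F)** If $\mathbb G_m$ acts on a variety $S$ that is smooth at a fixed point $x$, then the reduced fixed locus is smooth at $x$, with tangent space $(T_xS)^{\mathbb G_m}$.

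**Proposition 6.** *Let $\xi\in\Omega_\delta$, and let $\eta:\mathbb G_m\to G$ be a cocharacter fixing $\xi$. Suppose that there is a nonzero element*
$$X\in\mathfrak g_\xi\cap\mathfrak g^\delta_{\le-2}\cap\mathfrak g^\eta_j\qquad\text{with }j\ne0\text{ in }k.$$
*Then $S_\delta$ is singular at $\xi$.*

*Proof.* Put $S=S_\delta$ and $h=d\eta(1)\in\mathfrak g$. The Zariski tangent space $T_\xi S\subset\mathfrak g^*$ contains $(\mathfrak g^*)^\delta_{\ge2}$.

It is also stable under $X$. Indeed, let $f$ be a polynomial vanishing on $S$. Since $S$ is $G$-stable, the polynomial $F(y)=df_y(Xy)$ also vanishes on $S$. Since $X\xi=0$, every $w\in T_\xi S$ satisfies
$$0=dF_\xi(w)=df_\xi(Xw).$$

The space $(\mathfrak g^*)^\delta_{\ge2}$ is dual to $\mathfrak g^\delta_{\le-2}$, so it contains some $w$ with $w(X)\ne0$. Then $Xw\in T_\xi S$, and
$$(Xw)(h)=w([h,X])=j\,w(X)\ne0.\tag{1}$$

On the other hand, every nilpotent $y\in\mathfrak g^*$ fixed by $\eta$ satisfies $y(h)=0$. To see this, take $\mu\in\Lambda(y)$. By (K1), $h\in\mathfrak g^\mu_{\ge0}$, and $y\in(\mathfrak g^*)^\mu_{\ge2}$ vanishes on that subspace.

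Suppose $S$ is smooth at $\xi$. By (F), the linear function $y\mapsto y(h)$ vanishes on $(T_\xi S)^\eta$. It is $\eta$-invariant, so it also vanishes on the other $\eta$-weight spaces of $T_\xi S$. This contradicts (1). ∎

The fibration predicted by Lusztig has a simpler obstruction, which applies to every $G$ and $p$.

**Proposition 7.** *If the map $S_\delta\to G/P_\delta$ sending $g\sigma_\delta$ to $gP_\delta$ is a morphism, then $S_\delta$ is a single orbit.*

*Proof.* Equivariance gives $\mathfrak g_\xi\subset\mathfrak g^\delta_{\ge0}$ for every $\xi\in\Omega_\delta$. For $i\ge0$, the annihilator of $\mathfrak g_i^\delta\xi$ in $\mathfrak g^\delta_{-i-2}$ is $\mathfrak g_\xi\cap\mathfrak g^\delta_{-i-2}=0$. So $\mathfrak g_i^\delta\xi=(\mathfrak g^*)^\delta_{i+2}$.

Filtering by degree gives $\mathfrak g^\delta_{\ge0}\,y=(\mathfrak g^*)^\delta_{\ge2}$ for all $y\in\sigma_\delta$. Thus every $P_\delta$-orbit in the irreducible variety $\sigma_\delta$ is open, and there is only one. ∎

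## 5. Theorem 2 for classical groups

For $GL_N$, and for $SO_N$ and $Sp_N$ with $p\ne2$, every piece is a single orbit and hence smooth. So let $p=2$, and let $G=G(V)$ be $SO(V)$ or $Sp(V)$, with $\dim V=N$.

We prove two implications: a critical part makes the piece singular, and a piece with several orbits has a critical part. Since orbits are smooth, these give the theorem.

### 5.1. Notation

Let $\beta$ be the invariant alternating form on $V$. In the orthogonal case it is the polarization of the quadratic form, and it has a one-dimensional radical when $N$ is odd. In all cases, an endomorphism $X$ that kills the radical and satisfies $\beta(Xv,v)=0$ for all $v$ lies in $\mathfrak g$.

The module $\mathfrak g^*$ is the space of alternating forms on $V$ in the orthogonal case, and the space of quadratic forms in the symplectic case [X3, §2.2]. For $\xi\in\mathfrak g^*$, let $\omega$ denote $\xi$ itself in the first case and its polarization in the second.

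In the symplectic case, $X\xi$ is the quadratic form $v\mapsto\omega(Xv,v)$. In the orthogonal case it is the polarization of that form. So in both cases
$$\omega(Xv,v)=0\ \text{ for all }v\quad\Longrightarrow\quad X\in\mathfrak g_\xi.\tag{2}$$

In the $\delta$-grading $V=\bigoplus V_a$, a part $r$ of $\lambda$ contributes the degrees $1-r,3-r,\dots,r-1$. The form $\beta$ pairs $V_a$ with $V_{-a}$. This pairing is perfect unless $a=0$ and $N$ is odd. If $\xi$ has degree 2, then $\omega(V_a,V_b)=0$ unless $a+b=-2$.

### 5.2. A critical part gives a singular point

Let $m$ be a critical part. If $N$ is odd then $m\ge3$. Indeed, $m=2$ would make the total number of parts even, whereas that number is congruent to $N$ for an orthogonal partition.

Let $\lambda'$ be obtained from $\lambda$ by deleting all parts equal to $m-1$, $m$ or $m+1$. The deleted parts come in equal pairs. So there is a graded orthogonal decomposition
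$$V=V'\perp(J_1\oplus J_1^*)\perp\dots\perp(J_q\oplus J_q^*).$$
Here $V'$ is graded according to $\lambda'$, and each pair of dual totally singular subspaces $J_l,J_l^*$ accounts for one deleted pair. Number them so that $J=J_1$ has dimension $m$.

Let $M$ be the Levi subgroup $G(V')\times\prod GL(J_l)$. Then $\delta$ belongs to the set $\mathfrak D$ of $M$. Choose $\xi$ generic in $(\mathfrak m^*)^\delta_2$. By (K2) and Lemma 5, $\xi\in\Omega_\delta$.

The displayed decomposition is also orthogonal for $\omega$. The component of $\xi$ in $\mathfrak{gl}(J)^*$ is regular nilpotent. So $J$ has a basis $y_0,\dots,y_{m-1}$ with
$$\deg y_i=m-1-2i,\qquad \omega(y_i,\cdot)=\beta(y_{i-1},\cdot),\qquad y_{-1}=0.\tag{3}$$

Choose $n\in\{m+1,m+2\}$ to be even in the orthogonal case and odd in the symplectic case.

**Lemma 8.** *There are vectors $x_i\in V'_{-n+2i}$ for $0\le i<m$, not all zero, such that*
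$$\omega(x_i,\cdot)=\beta(x_{i+1},\cdot),\qquad x_m=0.\tag{4}$$

*Proof.* Define $A:V'_a\to V'_{a+2}$ by $\beta(Ax,\cdot)=\omega(x,\cdot)$. This is well defined except when $N$ is odd and $a=-2$.

Put $s=2m-n$. Then $s\ge0$, and $s>0$ if $N$ is odd. So the two maps
$$A^{n-m}:V'_{-n}\to V'_{-s},\qquad A^{n-m}:V'_s\to V'_n\tag{5}$$
are defined. They are transposes of each other with respect to $\beta$. All four spaces have the same dimension, because $\lambda'$ has no part equal to $m-1$, $m$ or $m+1$.

Suppose the first map has a nonzero kernel vector $x_0$. Take $x_i=A^ix_0$ for $i<n-m$, and $x_i=0$ otherwise. This satisfies (4), since $n-m\le2\le m$.

We may therefore assume that both maps in (5) are bijective. Consider
$$W=V'_{-n}\oplus V'_{-n+2}\oplus\dots\oplus V'_{n-2}.$$
All degrees here other than $-n$ and $0$ occur in opposite pairs. Degree $0$ occurs only in the orthogonal case, where $\dim V'_0\equiv N$. In the symplectic case $N$ is even. So in both cases
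$$\dim W\equiv\dim V'_{-n}+N\pmod2.$$

Now $\dim V'_{-n}$ is the number of parts $r$ of $\lambda'$ with $r>m$ and $r\not\equiv n\pmod 2$. The parts congruent to $n$ modulo 2 have even multiplicity, and so does the deleted value $m+1$. Since $m$ is critical, $\dim V'_{-n}\equiv N+1$. Thus $\dim W$ is odd.

The alternating form $\omega+\beta$ on $W$ therefore has a nonzero radical vector $x_0+\dots+x_{n-1}$, with $x_i\in V'_{-n+2i}$. Put $x_n=0$. Pairing the radical vector with $V'_{n-2-2i}$ gives
$$\omega(x_i,\cdot)=\beta(x_{i+1},\cdot)\qquad(0\le i<n).$$
In particular $x_m\in V'_s$, and $x_i=A^{i-m}x_m$ for $m\le i\le n$. Since $x_n=0$ and the second map in (5) is injective, $x_i=0$ for all $i\ge m$. This proves (4). ∎

Define
$$Xv=\sum_{i=0}^{m-1}\big(\beta(x_i,v)\,y_i+\beta(y_i,v)\,x_i\big).\tag{6}$$
Then $X$ kills the radical and $\beta(Xv,v)=0$, so $X\in\mathfrak g$. It is nonzero, because it sends the basis of $J^*$ dual to $(y_i)$ to $(x_i)$. Its $\delta$-degree is $m-1-n$, which is $-2$ or $-3$.

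By (3) and (4),
$$\omega(Xv,v)=\sum_{i=1}^{m-1}\beta(x_i,v)\beta(y_{i-1},v)+\sum_{i=0}^{m-2}\beta(y_i,v)\beta(x_{i+1},v).$$
The two sums are equal, so the total is zero. By (2), $X\in\mathfrak g_\xi$.

Let $\eta(t)$ act by $t$ on $J$, by $t^{-1}$ on $J^*$, and trivially on the other summands. Then $\eta$ fixes $\xi$, and $X$ has $\eta$-weight 1. By Proposition 6, the piece is singular at $\xi$.

*Example.* For $SO_7$ and $\lambda=(3,3,1)$, the space $V'=kz$ is the radical of $\beta$. The point $\xi$ is regular nilpotent in $\mathfrak{gl}_3^*$, and $Xv=\beta(y_2,v)z$.

### 5.3. A piece with several orbits has a critical part

We use Xue's description of the orbits in each piece. It is given in [X3, §§2.3 and 6] for types $B$ and $C$. For type $D$, where $\mathfrak g^*\cong\mathfrak g$, it is given in [X2, §§2, 4 and 5]. We restate it in a notation common to the three types.

Put $\epsilon=1,0,-1$ in types $B,C,D$ respectively. To a pair of partitions $(a,b)$ of total size $\lfloor N/2\rfloor$, padded with zeros, attach the sequence
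$$c=(2a_1+\epsilon,\ 2b_1-\epsilon,\ 2a_2+\epsilon,\ 2b_2-\epsilon,\ \dots).$$
Its terms have the same parity and satisfy $c_l\ge c_{l+2}$. Call $(l,l+1)$ an *ascent* if $c_l<c_{l+1}$. Distinct ascents are disjoint. All congruences below are modulo 2. Xue's results are:

1. Nilpotent orbits in $\mathfrak g^*$ correspond to the sequences with $c_{l+1}\le c_l+2$ for all $l\not\equiv N$. In type $D$, a pair $(a,a)$ labels two orbits, which lie in different pieces.
2. The partition $\lambda$ of the piece containing an orbit is obtained by replacing both terms of each ascent by their mean.
3. Each piece contains exactly one orbit with $c_{l+1}\le c_l+2$ for all $l$.

Suppose a piece has more than one orbit. Then one of its orbits has $c_{i+1}\ge c_i+4$ for some $i$, and necessarily $i\equiv N$. For an index of this parity, $c_i\ge0$. Put $m=(c_i+c_{i+1})/2$. Then $m\ge2$ and $\lambda_i=\lambda_{i+1}=m$.

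Let $K=\{l:|\lambda_l-m|\le1\}$. This is an interval containing $i$ and $i+1$. We claim that each $l\in K$ belongs to an ascent whose first index is congruent to $i$.

- If $l\le i+1$ and $l\not\equiv i$, then $c_l\ge c_{i+1}\ge m+2>\lambda_l$. So $l$ is the second index of an ascent.
- If $l\ge i$ and $l\equiv i$, then $c_l\le c_i\le m-2<\lambda_l$. So $l$ is the first index of an ascent.
- If $l<i$ and $l\equiv i$, apply the first case to $l+1\in K$.
- If $l>i+1$ and $l\not\equiv i$, apply the second case to $l-1\in K$.

This proves the claim. Since $\lambda$ is constant on each ascent, the values $m-1$, $m$ and $m+1$ have even multiplicities. Also, the first index $l$ with $\lambda_l=m$ satisfies $l\equiv N$. The number of larger parts is then $l-1\equiv N+1$. So $m$ is critical. ∎

## 6. Theorem 2 for exceptional groups

Let $G$ be adjoint of exceptional type, with $(G,p)\neq(E_8,2)$. The number of nilpotent coadjoint orbits exceeds the number of complex nilpotent orbits by

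- two for $(F_4,2)$ and for $(E_7,2)$,
- one for $(E_8,3)$,
- zero otherwise.

For $(G_2,3)$ and $(F_4,2)$, see [X3, §7]. In the other cases the nilpotent orbits of $\mathfrak g^*$ are in bijection with those of $\mathfrak g$ (see [CP, §1.4]), which are listed in [LS, Tables 22.1.1–22.1.5].

A singular piece contains at least two orbits. So it suffices to show that the five listed pieces are singular. All other pieces must then be single orbits.

Use Bourbaki's numbering. For a set $I$ of simple roots, let $M_I$ be the standard Levi subgroup and $\delta$ the sum of its positive coroots. Let $\xi$ be nonzero on the root spaces $\mathfrak g_{-\alpha_i}$ for $i\in I$, and zero on all other weight spaces.

Such forms make up the dense orbit of the maximal torus on $(\mathfrak m_I^*)^\delta_2$. Hence $\xi\in\Omega_\delta$, by (K2) and Lemma 5.

For a node $\gamma\notin I$, let $\eta$ be the fundamental coweight at $\gamma$. It is a cocharacter because $G$ is adjoint, and it fixes $\xi$. In each case below we find $0\neq X\in\mathfrak g_\xi$ of $\eta$-weight 1 and of the stated $\delta$-degree.

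| $G$, $p$ | piece | $I$ | $\gamma$ | degree of $X$ |
|---|---|---|---|---|
| $F_4$, 2 | $A_2$ | 1,2 | 3 | $-2$ |
| $F_4$, 2 | $B_3$ | 1,2,3 | 4 | $-4$ |
| $E_7$, 2 | $A_3+A_2$ | 2,3,4,6,7 | 5 | $-2$ |
| $E_7$, 2 | $A_6$ | 1,3,4,5,6,7 | 2 | $-4$ |
| $E_8$, 3 | $A_7$ | 1,3,4,5,6,7,8 | 2 | $-3$ |

**Type $F_4$.** Take the Chevalley basis vector $X=e_\theta$, with $\theta=\alpha_3$ in the first case and $\theta=\alpha_3+\alpha_4$ in the second.

The form $\xi([X,\cdot])$ can be nonzero only on weights $-\theta-\alpha_i$ with $i\in I$. Such a weight occurs in $\mathfrak g$ only for $i=2$. The roots $\theta$ and $-\theta-\alpha_2$ are short and their sum is long. So
$$[e_\theta,e_{-\theta-\alpha_2}]=\pm2e_{-\alpha_2}=0,$$
and $X\in\mathfrak g_\xi$.

**Type $E$.** Here $\mathfrak g^*$ is isomorphic to the Lie algebra of the simply connected cover of $G$. Under this isomorphism $\xi$ becomes a sum $e$ of simple root vectors indexed by $I$. For $X$ of $\eta$-weight 1, the condition $X\xi=0$ becomes $[e,X]=0$.

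The root spaces for the roots in $\alpha_\gamma+\mathbb ZI$ form a minuscule $M_I$-module. In the three cases it is
$$\Lambda^2k^4\otimes k^3,\qquad\Lambda^3k^7,\qquad\Lambda^3k^8.$$
On each $k^r$ choose a basis $v_0,\dots,v_{r-1}$ with $ev_i=v_{i+1}$, $v_r=0$ and $\deg v_i=2i-r+1$. Write $v_{ij}$ and $v_{ijl}$ for wedge products.

For $A_3+A_2$, take
$$X=v_{01}\otimes v_2+v_{02}\otimes v_1+(v_{03}+v_{12})\otimes v_0.$$
Then $eX=2\big(v_{02}\otimes v_2+(v_{03}+v_{12})\otimes v_1+v_{13}\otimes v_0\big)=0$.

For $A_6$, take
$$X=v_{016}+v_{025}+v_{034}+v_{124}.$$
Then $eX=2(v_{026}+v_{035}+v_{125}+v_{134})=0$.

For $A_7$, take
$$X=v_{027}-v_{036}+v_{045}-v_{126}-v_{135}+v_{234}.$$
Then $eX=-3v_{136}=0$.

Proposition 6 applies in all five cases. This completes the proof of Theorem 2. ∎

The same vectors show that the pieces $A_3+A_2$ and $A_6$ of $E_8$ are singular in characteristic 2.

## 7. Proof of Theorem 3

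Let $G=SO_{2r}$ and $p=2$. The map $e\mapsto\beta(e\,\cdot,\cdot)$ is a module isomorphism $\mathfrak g\to\mathfrak g^*$. So the statement about $\mathfrak g$ follows from Theorem 2.

Let $G_{\ge i}$ be the group generated by the root subgroups of $\delta$-degree at least $i$. The unipotent piece $H$ is the union of the conjugates of the preimage of $\Omega_\delta$ under
$$G_{\ge2}\to G_{\ge2}/G_{\ge3}\cong\mathfrak g^\delta_2.$$
This is the definition in [L3]. It agrees with the original one in [L1], and $H$ is locally closed [CP]. The closure $\overline H$ contains $G_{\ge2}$.

Let $m$ be an odd critical part, so that $n=m+1$ in §5.2. That section gives an element $e\in\Omega_\delta\subset\mathfrak g_2^\delta$ fixed by $\eta$. It also gives the element $X$ of (6), which has $\delta$-degree $-2$ and $\eta$-weight 1, and satisfies $[e,X]=0$.

Choose $i$ with $x_i\ne0$. Since $\beta$ is nondegenerate, there is $x\in V'_{n-2i}$ with $\beta(x,x_i)=1$. Let $y^*\in J^*$ be the dual basis vector corresponding to $y_i$. Define $w\in\mathfrak g$ by
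$$wv=\beta(x,v)y^*+\beta(y^*,v)x.$$
It has $\delta$-degree 2 and $\eta$-weight $-1$. So $Z=[w,X]$ is fixed by $\eta$. Since $XJ=0$, the restriction of $Z$ to $J$ equals that of $Xw$. This fixes $y_i$ and kills the other $y_l$. Hence
$$\operatorname{tr}(Z|_J)=1.\tag{7}$$

Choose a maximal torus containing $\delta$ and $\eta$, with root vectors $e_\alpha$ and corresponding root homomorphisms $u_\alpha$. For $t\in k$, write $e+tw=\sum c_\alpha(t)e_\alpha$, where the sum is over the roots of $\delta$-degree 2. In a fixed order, set
$$u(t)=\prod_\alpha u_\alpha(c_\alpha(t))\in G_{\ge2}.$$
Then $u(0)\in H$, and $u(0)$ commutes with $\eta$.

Identify the tangent spaces of $G$ with $\mathfrak g$ by right translation. Since $\overline H$ contains $G_{\ge2}$ and is stable under conjugation,
$$T_{u(t)}\overline H\ \supset\ \mathfrak g^\delta_{\ge2}+(\operatorname{Ad}u(t)-1)\mathfrak g.$$
Because $X$ has degree $-2$ and only roots of degree 2 occur in $u(t)$,
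$$(\operatorname{Ad}u(t)-1)X\equiv[e+tw,X]=tZ\pmod{\mathfrak g^\delta_{\ge2}}.$$
Thus $Z\in T_{u(t)}\overline H$ for every $t\ne0$. This is a closed condition on $t$, so $Z\in T_{u(0)}\overline H=T_{u(0)}H$.

Suppose $H$ is smooth at $u(0)$. By (F), $Z$ is tangent to the reduced fixed locus $H^\eta$. Every $g\in H^\eta$ is unipotent and preserves $J$, so $\det(g|_J)=1$. Differentiating gives $\operatorname{tr}(Z|_J)=0$, which contradicts (7). ∎

## References

[CP] M. C. Clarke, A. Premet, *The Hesselink stratification of nullcones and base change*, Invent. Math. 191 (2013); arXiv:1108.5889.

[He] W. H. Hesselink, *Desingularizations of varieties of nullforms*, Invent. Math. 55 (1979).

[Iv] B. Iversen, *A fixed point formula for action of tori on algebraic varieties*, Invent. Math. 16 (1972).

[Ka] S. Kato, *An exotic Deligne–Langlands correspondence for symplectic groups*, Duke Math. J. 148 (2009).

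[LS] M. W. Liebeck, G. M. Seitz, *Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras*, Amer. Math. Soc., 2012.

[L1] G. Lusztig, *Unipotent elements in small characteristic*, Transform. Groups 10 (2005); arXiv:math/0503739.

[L2] G. Lusztig, *Unipotent elements in small characteristic, II*, arXiv:math/0612320.

[L3] G. Lusztig, *Unipotent elements in small characteristic, III*, with an appendix by G. Lusztig and T. Xue, arXiv:0812.0756.

[L4] G. Lusztig, *Unipotent elements in small characteristic, IV*, arXiv:0909.2441.

[Po] V. L. Popov, *The cone of Hilbert nullforms*, Proc. Steklov Inst. Math. 241 (2003).

[Pr] A. Premet, *Hesselink strata in small characteristic and Lusztig–Xue pieces*, Pacific J. Math. 336 (2025), 415–432; arXiv:2407.21469.

[Ts] T. Tsujii, *A simple proof of Pommerening–Premet theorem*, J. Algebra 320 (2008).

[Vo] L. Voggesberger, *On the computation of the nilpotent pieces in bad characteristic for algebraic groups of type $G_2$, $F_4$, and $E_6$*, arXiv:2112.04259.

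[X1] T. Xue, *Nilpotent pieces in the dual of odd orthogonal Lie algebras*, arXiv:1102.4036.

[X2] T. Xue, *On unipotent and nilpotent pieces for classical groups*, arXiv:0912.3820.

[X3] T. Xue, *Nilpotent coadjoint orbits in small characteristic*, arXiv:1112.2399.
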